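# Exact criterion for the origin of the X(3872) pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of the $X(3872)$ pole with the coupling of the $2^3P_1$ charmonium level to the neutral and charged $DD^*$ channels is determined analytically. For a class of vertices that contains the Gaussian and an oscillator $^3P_0$ vertex with nodes, the pole comes either from infinity as a virtual state or from the shadow pole of the level. It never comes from the Breit–Wigner pole. The two cases are separated by an explicit negative value of the effective range, which vanishes as the power $2/5$ of the threshold splitting. For small splitting the Breit–Wigner origin is also excluded for general short-range isospin-symmetric interactions, under a nondegeneracy condition that cannot be dropped.

---

The $X(3872)$ [1] lies within a fraction of an MeV of the $D^0\bar D^{*0}$ threshold, 8 MeV below the charged threshold and some 80 MeV below the quark-model $2^3P_1$ level. Channel coupling (CC) can produce a pole at this place [2,3]. Danilkin and Simonov [3] followed this pole in a near-threshold approximation and identified it with the Breit–Wigner (BW) pole of the level, shifted from 3954 MeV. This raises four questions. (1) Can the identification hold when the two thresholds are distinct? (2) Which other origins are possible? (3) What decides between them? (4) Which one is realized for a $2P$ decay vertex, which has nodes?

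These questions have been studied mostly by tracing poles numerically. A dynamically generated $X(3872)$ was found in [4,5], and either kind of pole, depending on parameters, in [6]. Wang *et al.* [7] included both thresholds. With a Gaussian vertex they found that the pole comes from a shadow pole for two values of the cutoff and from a distant virtual state for a third, and they concluded that it is not the shifted resonance. In this Letter we prove that these are the only possibilities for a whole class of vertices, at any splitting and any bare mass above the thresholds. We find the exact boundary between them and apply it to the $2^3P_1$ vertex. We then extend the answer to (1) to direct meson interactions and many bare levels.

The problem is defined by three relations. Let $E_1<E_2$ be the thresholds, $M$ the common reduced mass and $E_0>E_2$ the bare mass. We put

$$\kappa_j^2=2M(E_j-E),\quad z=\kappa_1^2,\quad \Delta^2=2M(E_2-E_1),\quad k_0^2=2M(E_0-E_1).$$

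a) The squared decay vertex, summed over spins and charges, is $|J(0)|^2\rho(p)$ with $\rho\ge0$. The coupling is $g=M^2|J(0)|^2/\pi$, proportional to $\gamma^2/N_c$ in the notation of [3]. The subtracted loop is

$$F(\kappa)=\frac2\pi\int_0^\infty dp\,\rho(p)\left[\frac{p^2}{p^2+\kappa^2}-1\right],\qquad \mathrm{Re}\,\kappa>0. \tag{1}$$

b) The two channels enter with equal weights, and the poles are the zeros of

$$D=z+k_0^2-g\Psi,\qquad \Psi=w_0-w_1z+\tfrac12\left[F(\kappa_1)+F(\kappa_2)\right]. \tag{2}$$

The model of [3] has $w_0=\frac2\pi\int_0^\infty\rho\,dp$ and $w_1=0$. We allow any $w_0$ and any $w_1\ge0$, which includes distant channels to first order in the energy. We require only that $\Psi>0$ at the physical threshold $E_1$, so that a pole passes through this point at some coupling $g_X>0$. This is the $X$ pole. Its origin is found by lowering $g$ from $g_X$ to zero, following every branch if poles collide.

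c) The four sheets are mapped on one plane [8] by

$$u=\tfrac12(\kappa_2-\kappa_1),\qquad v=\tfrac12(\kappa_2+\kappa_1)=\Delta^2/4u. \tag{3}$$

Label the sheets by the signs of $(\mathrm{Re}\,\kappa_1,\mathrm{Re}\,\kappa_2)$. The disc $|u|<\Delta/2$ contains sheet I $(+,+)$ on the right and sheet III $(-,-)$ on the left. Its exterior contains sheet II $(-,+)$ on the right and sheet IV $(+,-)$ on the left. The physical threshold $E_1$ is at $u=\Delta/2$. At $g=0$ the level gives four zeros on the imaginary axis. The two inside the disc become the BW pair, and the two outside become the shadow pair [9].

We assume that $\rho>0$ on $[0,\Delta]$ and that $\rho$ is positive definite as a function of one variable,

$$\rho(p)=\int_0^\infty\cos pt\;dH(t), \tag{4}$$

where $H$ is a probability measure with all exponential moments finite. Its moments are denoted by $\mu_n$. Equations (1) and (4) give the continuation to all $\kappa$,

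$$F(\kappa)=-\kappa\int e^{-\kappa t}\,dH(t). \tag{5}$$

The approximation used for the pole analysis in [3] is the case $\rho=1$, with $H$ concentrated at $t=0$ and $w_0$ finite.

Let $r_0$ be the effective range in the isospin limit, with the pole at threshold. For $\Delta=0$ and $\kappa_j=-ik$ one has $k\cot\delta=\mathrm{Re}\,D/g\rho(k)$. At $g=k_0^2/w_0$ this equals $r_0k^2/2+O(k^4)$, with

$$r_0=2\left(\mu_1-w_1-w_0/k_0^2\right). \tag{6}$$

For $z>0$ define $\psi=P-U$, where

$$P(z)=\sum_{m\ge2}\frac{\mu_{2m-1}z^m}{(2m-1)!},\qquad U(z)=\frac1\pi\int_0^\infty dp\,p^2\rho\left[\frac1{p^2+z}-\frac1{p^2+z+\Delta^2}\right], \tag{7}$$

and put

$$n(z)=(z+k_0^2)\psi'-\psi,\qquad r_*=-\frac{2}{k_0^2}\inf_{z>0}n(z). \tag{8}$$

Our main result is the following alternative.

*(A) If $r_0>r_*$, the $X$ pole stays on the real axis of sheet II and goes to $E=-\infty$ as $g\to0$. It is dynamically generated.*

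*(B) If $r_0<r_*$, it moves along this axis, collides with another pole and leaves the axis. It then stays on sheets II and IV and ends at $E_0$ as a shadow pole.*

*At $r_0=r_*$ three poles collide; one branch ends as in (A) and two as in (B). In no case is the $X$ pole connected with the BW pair.*

We begin the proof on the real axis of sheet II, where $\kappa_1=-x$, $z=x^2$ and $\kappa_2=\xi\equiv\sqrt{x^2+\Delta^2}$. Denote $\Psi$ on this axis by $W(z)$. By (5), $\frac12[F(x)+F(-x)]=\mu_1z+P$, and by (1), $\frac12[F(x)-F(\xi)]=U$. Hence

$$W=w_0+(\mu_1-w_1)z+\psi .$$

A pole sits at $z$ when $1/g=W/(z+k_0^2)$, and

$$\frac{d}{dz}\,\frac{W}{z+k_0^2}=\frac{k_0^2r_0/2+n(z)}{(z+k_0^2)^2},\qquad n'=(z+k_0^2)\psi''. \tag{9}$$

From (7), the functions $U,-U',U'',-U'''$ are positive, and $-U'$ and $U''$ diverge at $z=0$. All derivatives of $P$ are non-negative. Thus $n(0^+)=+\infty$, and $\psi''$ increases strictly from $-\infty$. If $\mu_3>0$, then $P''\ge\mu_3/3$ while $U''\to0$ at infinity. So $\psi''$ has exactly one zero $z_*=x_*^2$, and $n$ is minimal there. If $\rho=1$, then $\psi''<0$ everywhere and $n$ decreases to zero, and we put $z_*=\infty$.

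For $r_0>r_*$ the derivative (9) is positive everywhere. This case requires $\mu_3>0$, so $W/z\to\infty$. The zero therefore stays real and simple and moves to $z=\infty$ as $g\to0$. This proves (A).

For $r_0<r_*$ the derivative (9) first vanishes at a point $z_1=x_1^2<z_*$. The $X$ pole arrives there at the coupling $g_1=1/W'(z_1)$. At this coupling $D$ is strictly convex on $(0,z_*)$ and has a double zero at $z_1$, so it is non-negative. Since $D_g=(g/g_1)D_{g_1}+(1-g/g_1)(z+k_0^2)$, we get

$$D>0\quad\text{on this axis for } 0\le z\le z_*,\ \ 0<g<g_1. \tag{10}$$

The two colliding poles thus become complex, and we have to control them far from the collision.

On sheets II and IV exactly one of the $\kappa_j$ has a negative real part. Call it $-s$, with $s=x+iy$, and call the other one $\sigma$. We refer to $x>0$ as the depth of the point. It tends to zero on the boundary between the two sheets. For non-real $u$ we claim that

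$$\frac{\mathrm{Im}\,\Psi}{\mathrm{Im}\,z}\le W'(x^2). \tag{11}$$

Here $\mathrm{Im}\,z=\mathrm{Im}\,\sigma^2=2xy\neq0$, and (1) gives

$$\frac{\mathrm{Im}\,F(\sigma)}{\mathrm{Im}\,\sigma^2}=-\frac2\pi\int_0^\infty\frac{p^2\rho\,dp}{|p^2+\sigma^2|^2}. \tag{12}$$

Compare $\sigma$ with $\sigma'=\xi+iy$. Using $\sigma^2=s^2+\Delta^2$ on sheet II and $\sigma^2=s^2-\Delta^2$ on sheet IV, one finds

$$|p^2+\sigma'^2|^2-|p^2+\sigma^2|^2=\begin{cases}4\Delta^2y^2&\text{(II)},\\ 4\Delta^2(p^2+x^2)&\text{(IV)}.\end{cases}$$

Both are positive, so replacing $\sigma$ by $\sigma'$ increases (12). After this replacement the two loops oscillate with the same frequency $y$ in the representation (5), and we obtain

$$\frac{\mathrm{Im}\,\Psi}{\mathrm{Im}\,z}\le-w_1+\frac14\int\left[\varphi(t)\cos yt+\varphi'(t)\frac{\sin yt}{y}\right]dH,\qquad \varphi=\frac{e^{xt}}x-\frac{e^{-\xi t}}\xi .$$

Since $\varphi$ and $\varphi'$ are positive, the right side is largest at $y=0$, where it equals $W'(x^2)$. This proves (11).

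Now $W'$ decreases on $(0,z_*)$. For $g<g_1$, every non-real point of depth $x_1\le x\le x_*$ therefore has

$$\mathrm{Im}\,D/\mathrm{Im}\,z\ge1-g/g_1>0. \tag{13}$$

So the colliding poles move to smaller depth. One of them enters the domain

$$\Omega=\{|u|>\Delta/2,\ \mathrm{Im}\,u>0,\ x<x_1\},$$

and the other is its mirror image. For $0<g<g_1$ a zero inside $\Omega$ cannot reach any of the four parts of the boundary.

(i) The curves of depth $x_1$ are excluded by (13).

(ii) The positive real axis is excluded by (10).

(iii) On the open semicircle, $\kappa_2$ is real and $\kappa_1=-ik$ with $0<k\le\Delta$. There $\mathrm{Im}\,D=-gk\rho(k)/2\ne0$.

(iv) The negative real axis belongs to the boundary only if $x_1\ge\Delta$. On it $z=x^2-\Delta^2$ and $\Psi=w_0-w_1z+\mu_1x^2+P(x^2)+U(z)$, so that

$$d\Psi/dz<\mu_1-w_1+P'(z_1)<W'(z_1)=1/g_1 .$$

All zeros there are thus simple. The same holds at the end point $u=-\Delta/2$, where $dD/d\kappa_1=g/2$. But a complex zero could reach the real axis only together with its mirror image, forming a multiple zero.

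It remains to exclude an escape to infinity. In $\Omega$, Eq. (5) gives $|F(\kappa_j)|\le|\kappa_j|\int e^{x_1t}dH$. Every zero in $\Omega$ then obeys

$$|(1+gw_1)z+k_0^2|\le Cg\,(1+|z|^{1/2})$$

with $C$ independent of $g$. The zeros are therefore bounded, and $z\to-k_0^2$ as $g\to0$. The only such point in the closure of $\Omega$ is $u=\frac i2\big(k_0+\sqrt{k_0^2-\Delta^2}\big)$, which is the shadow pole. This proves (B).

At $r_0=r_*$ one has $z_1=z_*$. Since $W'''>0$, the three zeros near this point satisfy $(z-z_*)^3\simeq C'(g_1-g)$ with $C'>0$. The real branch continues as in (A). The other two enter $\Omega$ and its mirror image, where the argument for (B) applies unchanged. The proof is complete.

Several properties of the boundary follow from (8). The function $n$ is the sum of $(z+k_0^2)P'-P\ge0$ and $U-(z+k_0^2)U'>0$, and the second term grows with $\Delta$. So for a vertex of nonzero range, $r_*$ is negative and decreases with the splitting. In particular, *$r_0\ge0$ implies a dynamically generated pole at any splitting.* This last statement survives if further closed channels are kept with their full energy dependence. They add a positive convex function to $W$, whose linear part goes into $r_0$ and whose remainder increases $n$.

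For $\rho=1$, on the other hand, $r_0<0=r_*$. In the two-threshold equation of [3] the pole that passes through $E_1$ is therefore always the shadow pole, and that approximation cannot produce case (A).

For small $z$ with $z\gg\Delta^2$ one has $P\simeq\mu_3z^2/6$ and $U\simeq\Delta^2/4\sqrt z$, and these forms may be differentiated. The unique zero of $\psi''$ then obeys $z_*^{5/2}\simeq9\Delta^2/16\mu_3$, and $n(z_*)\simeq\frac59k_0^2\mu_3z_*$. As $\Delta\to0$,

$$r_*=-\frac{10}{9}\,\mu_3\left(\frac{9\Delta^2}{16\mu_3}\right)^{2/5}[1+o(1)]. \tag{14}$$

In this limit the origin of the pole is decided by the sign of the effective range. The limit is approached only as $(E_2-E_1)^{2/5}$.

The criterion can be tested against the two-channel trajectories of [7]. They were computed for $E_0=3.96$ GeV and $\rho=e^{-\ell^2p^2/2}$, with $\ell=2/\Lambda$ and cutoff $\Lambda$. We use $M=0.967$ GeV and $\Delta=0.126$ GeV. In units $\ell=1$,

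$$w_0=\mu_1=\sqrt{2/\pi},\qquad P=\sqrt{2/\pi}\sum_{m\ge2}\frac{z^m}{(2m-1)!!}.$$

Since $\rho\le1$, Eq. (7) gives $U\le(\xi-x)/2$ and $-U'\le(1/x-1/\xi)/4$. For $\Lambda\ge1$ GeV one has $\Delta^2<0.064$ and $k_0^2<0.69$. At $z=0.16$ one then finds $U<0.037$, $-U'<0.097$ and $P'<0.09$, so that $\inf n<0.2$. Hence (B) holds for these cutoffs whenever $k_0^2r_0/2<-0.2$. Table I shows that all three published outcomes follow.

**Table I.** The criterion compared with the numerical trajectories of [7]. The second and third columns are in units $\ell=1$.

| $\Lambda$ (GeV) | $k_0^2$ | $k_0^2r_0/2$ | Criterion | Origin found in [7] |
|---|---|---|---|---|
| 0.8 | 1.07 | $+0.05$ | (A) | virtual state |
| 1.0 | 0.68 | $-0.25$ | (B) | shadow pole |
| 1.4 | 0.35 | $-0.52$ | (B) | shadow pole |

We turn to the $2^3P_1\to DD^*$ vertex of the $^3P_0$ model, with oscillator wave functions of common width $\beta$ as in [10]. Let $c=m_c/(m_c+m_q)$ and assume $3/4\le c\le1$. In units $\beta=1$ the overlap integral is

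$$T_{ij}\propto\int d^3Q\,(Q-p)_iQ_j\left(1-\tfrac25Q^2\right)e^{-Q^2/2-(\mathbf Q-c\mathbf p)^2}.$$

Put $q=\ell p$, $\ell=2c/\sqrt3\beta$ and $\eta=3/(2c)-1$, so that $\frac12\le\eta\le1$. The Gaussian integration gives

$$T_{ij}\propto\left[h_0\delta_{ij}-q^2(\eta h_0+0.8)\,\hat p_i\hat p_j\right]e^{-q^2/4},\qquad h_0=1-0.4q^2 .$$

The spin trace places the matrix $\delta_{ij}\,\mathrm{tr}\,T-T_{ij}$ between the two polarization vectors. Summing its squared eigenvalues, which includes both $S$ and $D$ waves, we have

$$\rho=\tfrac13\left(h_0^2+2h_1^2\right)e^{-q^2/2},\qquad h_1=1-0.8q^2-\tfrac12\eta q^2h_0. \tag{15}$$

Both helicity amplitudes $h_0$ and $h_1$ have nodes. They have no common node, so $\rho>0$.

To verify (4) we use the Hermite polynomials $He_n$ and the identity

$$q^{2j}e^{-q^2/2}=(-1)^j\sqrt{2/\pi}\int_0^\infty He_{2j}(\tau)\,e^{-\tau^2/2}\cos q\tau\,d\tau .$$

With $t=\ell\tau$ and $\lambda=\tau^2$ it yields $dH=\frac13\sqrt{2/\pi}\;\Pi\,e^{-\tau^2/2}d\tau$, where, with exact decimals,

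$$\begin{aligned}\Pi={}&3.32-4.64\lambda+1.44\lambda^2+\eta\left(-4.4+16.4\lambda-7.2\lambda^2+0.64\lambda^3\right)\\&+\eta^2\left(3.9-18.6\lambda+11.3\lambda^2-1.84\lambda^3+0.08\lambda^4\right).\end{aligned}$$

For $\eta=(1+\theta)/2$ with $0\le\theta\le1$, this equals $(1-\theta)^2B_0+2\theta(1-\theta)B_1+\theta^2B_2$, where

$$\begin{aligned}B_0&=0.02\lambda^2(\lambda-3.5)^2+(0.42\lambda^2-1.09\lambda+2.095),\\B_1&=0.04\lambda^2(\lambda-5.5)^2+(0.48\lambda^2-1.64\lambda+1.97),\\B_2&=0.08(\lambda^2-7.5\lambda+5.5)^2+(0.16\lambda^2-0.24\lambda+0.4).\end{aligned}$$

The last quadratic in each line has a negative discriminant. Hence $\Pi>0$, and the alternative (A), (B) applies to this vertex.

With the $DD^*$ loops alone, as in [3], $w_1=0$ and $w_0$ is the density of $H$ at $t=0$. Therefore

$$\frac{w_0}{\mu_1}=\frac1{\ell^2}\,\frac{3.32-4.4\eta+3.9\eta^2}{5.56+1.52\eta-0.5\eta^2}\le\frac{3}{7\ell^2}\le\frac{4\beta^2}7 .$$

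The first inequality is equivalent to $(\eta-1)(28.8\eta-6.56)\le0$. By (6), the $X$ pole is dynamically generated whenever

$$E_0-E_1\ge\frac{2\beta^2}{7M}. \tag{16}$$

For the standard value $\beta=0.5$ GeV [10] the right side is 74 MeV. The bare mass 3954 MeV gives $E_0-E_1=82$ MeV, so it falls under (A).

This assignment is specific to the stated wave functions and channels. Distant channels such as $D^*D^*$ raise $w_0$ and $w_1$, lower $r_0$, and can move the system to (B). They leave $r_*$ unchanged in (8). For $c=3/4$ one has $\mu_3\approx87$ GeV$^{-3}$, and the leading term of (14) gives the estimate $r_*\approx-0.5$ fm. The line-shape analysis of [11] bounds the effective range only from below and allows both cases.

One may ask whether the exclusion of the BW origin depends on (4), or on the absence of direct forces. For small splitting it does not. Consider the two channels with any number of bare levels and any direct interaction, symmetric under exchange of the channels. Let the range be short enough that the Jost function is entire in $\kappa_1,\kappa_2$. Measured from the mean threshold, the energy is $-(u^2+v^2)/2M$. The Jost function is then a function $\mathcal D(v,u^2,g)$, real for real arguments, in which $\Delta$ enters only through $uv=\Delta^2/4$. Here $g$ may be any parameter on which $\mathcal D$ depends analytically. We make two assumptions about the isospin limit.

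First, the $X$ is the first state to reach threshold, and does so in the ordinary way. That is, $\mathcal D(0,0,g)\ne0$ for $0\le g<g_c$, and near $(0,0,g_c)$ the zeros are given by an analytic relation $g=G(v,u^2)$ with $\partial_vG(0,0)>0$.

Second, $G(0,u^2)$ is not constant. At $\Delta=0$ the line $v=0$ describes sheets II and IV, and the ratio of the Jost functions on sheets II and I is $S_{11}=(S_{I=0}+S_{I=1})/2$. For $S$ waves this assumption thus fails only if, at $g=g_c$, the two isospin phases differ by $90^\circ$ at all energies.

*Under these assumptions, for all sufficiently small $\Delta>0$, the $X$ pole stays in $|u|>\Delta/2$ for all $0\le g<g_X$. It never reaches sheet III.*

To prove this, fix a small $\epsilon$ such that $G(0,u^2)\ne g_c$ on $|u|=\epsilon$. By the first assumption and compactness, zeros on the circle $u=\bar v=\frac\Delta2e^{i\phi}$ can occur for small $\Delta$ only with $g$ near $g_c$. On this circle the imaginary part of $v^mu^{2j}$ is at most $|2j-m|(\Delta/2)^{m+2j}|\sin\phi|$ in modulus. Hence

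$$\mathrm{Im}\,G=-\tfrac12\Delta\sin\phi\,\left[\partial_vG(0,0)+O(\Delta)\right].$$

The circle can thus be crossed only at $u=\Delta/2$, with $g=g_X$, and at $u=-\Delta/2$, with $g=g_-<g_X$. Both couplings equal $g_c+O(\Delta)$.

At $u=\Delta/2$ one has $dG/du=-\partial_vG+O(\Delta)<0$. So just below $g_X$ the pole is in the half annulus $\Delta/2<|u|<\epsilon$, $\mathrm{Re}\,u>0$. It cannot cross the imaginary axis there, because $u^2$ is real, $v$ is imaginary, and $\mathrm{Im}\,G=\mathrm{Im}\,v\,[\partial_vG(0,u^2)+O(v^2)]\ne0$. For $g_-\le g<g_X$ it cannot reach $|u|=\epsilon$, where $|G-g_c|$ is bounded below uniformly in $\Delta$. At $g=g_-$ it is therefore still in the half annulus and misses the point $-\Delta/2$. For smaller $g$ the circle carries no zeros, which completes the proof.

Both assumptions hold in the model of [3] for any finite series of oscillator wave functions with $J(0)\ne0$. Indeed, $\mathcal D(0,0,g)=k_0^2-gw_0$ and $\partial_vG=k_0^2/w_0^2$. Also, $G(0,u^2)$ is $u^2+k_0^2$ divided by a principal-value loop that is bounded at real energies above threshold, so it is not constant.

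The second assumption cannot be dropped. In a zero-range theory $\mathcal D=(A+v)(\alpha+v)-u^2$, where $A$ and $\alpha$ are $k\cot\delta$ for isospin 0 and 1. Take a constant $\alpha>\Delta$, and an isoscalar level at $E_R$ with $A=2M(E_R-E)/\alpha$. Then $\mathcal D(0,u^2)$ vanishes identically at $E_R=0$. With $\zeta=u/(\alpha+v)$ the pole equation is solved by

$$E_R=-\frac{\Delta^2}{8M}\left(\zeta+\frac1\zeta\right),\qquad u=\frac{\alpha\zeta}2\left[1+\sqrt{1+\frac{\Delta^2}{\alpha^2\zeta}}\,\right]. \tag{17}$$

The pole is at $E_1$ for $\zeta=\Delta/(2\alpha+\Delta)$. As $E_R$ is raised, $\zeta$ increases to 1, follows the unit circle to $-1$, and then tends to $0^-$. The radicand has a positive real part until $\zeta=-\Delta^2/\alpha^2$. At that point two poles collide at $u=-\Delta^2/2\alpha$, which is on sheet III. They then move towards $u=0$ with $\mathrm{Re}\,v=-\alpha/2$ and form the BW pair of the level.

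So a suitably matched isovector force does allow the $X$ pole to be a shifted BW pole. An isovector interaction with $\alpha$ comparable to $\Delta$ is inferred from data in [12]. Our general statement gives no numerical bound on $\Delta$ and does not settle that situation.

In conclusion, we have answered questions (1)–(4) for the CC model with vertices of the class (4). With distinct thresholds the $X(3872)$ is not the shifted BW pole. It is dynamically generated for $r_0>r_*$ and is the shadow pole of the $2^3P_1$ level for $r_0<r_*$, with $r_*$ given by (8). The standard oscillator $^3P_0$ vertex with $DD^*$ loops and a bare mass of 3954 MeV gives the first case. The production curves of [3] are not affected, but the identification of the pole behind them changes. The $D^*$ width, the $D\bar D\pi$ cut and hidden-charm decays were neglected throughout.

The two scenarios themselves, and the numerical observation that neither involves the BW pole, are due to [7]. The proof that they are exhaustive, the boundary (8), the law (14) and the exception (17) are, to our knowledge, new. Poles generated by the form factor were discussed in [13], and a triple virtual pole in a one-channel amplitude in [14]. The special role of sheets II and IV in the isospin limit was noted for the isovector partner in [12]. The use of the effective range to test compositeness goes back to [15] and was applied to the $X(3872)$ in [11,16]. Those tests concern the wave function at the physical coupling, whereas the criterion found here fixes the end point of the whole trajectory.
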